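\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\cn}{{\tilde c_1}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title{A short proof of the moving lemma in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that, in characteristic zero, the
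cobordism groups refined along a sequence of pseudo-divisors agree with
algebraic cobordism. The proof makes no use of intersection maps, and applies
to any finite set of ideal sheaves. The intersection with a pseudo-divisor
and its basic properties are obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the algebraic cobordism of Levine and Morel \cite{LM}, pull-back along an
l.c.i.\ morphism is built from a single operation, the intersection
\[
D(-):\Omega_*(X)\to\Omega_{*-1}(|D|)
\]
with a pseudo-divisor $D$. There is an explicit formula for it on a cycle
$Y\to X$ if $Y$ either maps into $|D|$ or meets $D$ in a simple normal
crossing divisor. Such cycles, with suitably restricted relations, define a
group $\Omega_*(X)_D$, and the difficulty lies in the \emph{moving lemma}
\cite[theorem 6.4.12]{LM}, which identifies this group with $\Omega_*(X)$.
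Levine \cite{Levine} extended the definition to sequences of pseudo-divisors
and proved that every forgetful map
\[
\Omega_*(X)_{D_1,\ldots,D_n,D}\to\Omega_*(X)_{D_1,\ldots,D_n}
\]
is an isomorphism. Our purpose is to give a simpler proof of this theorem,
and of the properties of $D(-)$ listed in \cite[\S6]{Levine}.

We follow \cite[\S6.4]{LM} and \cite[\S5]{Levine} in lifting the class of
$Y$ by means of the fiber over $0$ of a modification of $Y\times\P^1$, and in
comparing two liftings by a family over $\P^1\times\P^1$. In \cite{Levine}
this requires that one first construct intersection maps on the refined
groups, check that they respect the relations, prove that they commute, and
compare them for linearly equivalent divisors (\S\S2--4). One must then
control the proper transform of $Y\times0$ (\S\S5.1--5.3), and the
pseudo-divisors are removed one at a time.

None of these steps is needed here, for two reasons. First, sending a
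square-free monomial to the corresponding face of a normal crossing divisor
defines a \emph{linear} map from an ideal of a power series ring to refined
cobordism with supports (lemma~\ref{lem:Eval}). The identities we need between
divisor classes then follow from the commutativity of that ring. Second, apart
from normal crossings, we ask of a modification only that certain ideals be
invertible on it, which is essentially condition (4) of
\cite[lemma 5.2]{Levine}. This property passes automatically to the fiber
product of two modifications and to the proper transform of a divisor. We
obtain the inverse of the map to $\Omega_*(X)$ in one step, for the refinement
along an arbitrary finite set of ideals.

The closest other work is that of Gonz\'alez and Karu \cite{GK1,GK2}, who
adapted the method of \cite{LM} to prove descent for envelopes and to remove
the quasi-projectivity assumption on cycles. They too allow arbitrary normal
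crossing modifications, and they define a symmetric product of two divisor
classes, which in our notation is $\ev{F_EF_{E'}}$. The calculation in our
lemma~\ref{lem:Sect} is the one in their proof of the section axiom
\cite[\S4]{GK2}; compare also \cite[\S5.3]{Levine}. They do not treat the
refined groups, and they compare liftings by means of the weak factorization
theorem, which we do not use.

Throughout, $k$ is a field of characteristic zero, $\Sch_k$ is the category of
separated $k$-schemes of finite type, and $\Sm_k$ consists of the smooth
quasi-projective ones. Divisors are effective Cartier divisors, possibly zero,
and a divisor is \emph{snc} if its support has simple normal crossings. A
smooth divisor may be empty or disconnected. Closed subsets carry their reduced
structure. Besides Bertini's theorem, the only geometric input is resolution
of singularities, in the form also used in \cite{Levine}; see
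\cite{Hironaka,Szabo} and \cite[theorem 3 and its proof]{Kollar}.

\begin{quote}
(Res) Let $E$ be a divisor on an integral quasi-projective $k$-scheme $T$, and
let $U\subset T$ be a non-empty smooth open subscheme on which $E$ is snc.
There is a projective birational morphism $q:T'\to T$, with $T'\in\Sm_k$, such
that $q$ is an isomorphism over $U$ and $q^*E$ is snc.
\end{quote}

Section~\ref{sec:Refined} recalls the refined groups and constructs divisor
classes in them. The moving lemma, theorem~\ref{thm:Moving}, is proved in
section~\ref{sec:Moving}, and section~\ref{sec:Intersection} treats the
intersection map. For the passage from there to l.c.i.\ pull-backs we refer, as
does \cite{Levine}, to \cite[\S\S6.5, 6.6]{LM}.

\section{Refined cobordism}\label{sec:Refined}

\subsection{Admissible maps}
Fix $X\in\Sch_k$ and a finite set $\sJ$ of coherent ideal sheaves on $X$.

\begin{definition}
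An irreducible $X$-scheme $Y\in\Sm_k$ is \emph{admissible} if each $J\sO_Y$,
$J\in\sJ$, is either zero or the ideal of a divisor, and the sum $\partial Y$
of the divisors that occur is snc. A smooth divisor $S$ on an admissible $Y$ is
in \emph{good position} if $S+\partial Y$ is snc. For reducible $Y$ these terms
are applied to each component.
\end{definition}

Let $B$ be a reduced snc divisor on an irreducible $W\in\Sm_k$, with
irreducible components $B_1,\ldots,B_m$. Its \emph{faces} are the smooth
schemes $B_I=\bigcap_{i\in I}B_i$, with $B_\emptyset=W$. On $B_I$ we have the
snc divisor $B^I=\sum_{j\notin I}B_j|_{B_I}$. Call an ideal
\emph{$B$-monomial} if it is zero or the ideal of a divisor supported on $B$.
The ideal of $\sum n_iB_i$ restricts to zero on $B_I$ if $n_i>0$ for some
$i\in I$, and to the ideal of $\sum n_iB_i|_{B_I}$ otherwise. Hence
\begin{equation}\label{eqn:Monomial}
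\text{a $B$-monomial ideal restricts to a $B^I$-monomial ideal on $B_I$.}
\end{equation}
In particular, a smooth divisor in good position is admissible.

A \emph{pseudo-divisor} $D$ on $X$ is, as in \cite[\S1.1]{Levine}, a line
bundle $\sO(D)$ with a section. We write $\sI_D$ for the ideal of the zero
scheme of the section, and $|D|$ for its support. To a sequence
$D_*=D_1,\ldots,D_n$ we attach the set
\[
\sJ(D_*)=\{\sI_{D_1}+\cdots+\sI_{D_s}\mid 1\le s\le n\}.
\]
These ideals increase with $s$. So $\partial Y$ has the same support as the
pull-back of the first $D_i$ whose section is non-zero on $Y$, the ``leading
pseudo-divisor'' of \cite{Levine}, and $\partial Y=0$ if there is no such
$D_i$. For $\sJ=\sJ(D_*)$, admissibility and good position are therefore
exactly the notions of \cite[definitions 1.1 and 1.8]{Levine}.

\subsection{Refined algebraic cobordism}
Let $F(u,v)=\sum a_{ij}u^iv^j$ be the universal formal group law, over the
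Lazard ring $\L_*$. A \emph{cycle} is a tuple $(f:Y\to X,L_1,\ldots,L_r)$, with
$Y\in\Sm_k$ irreducible, $f$ projective and the $L_i$ line bundles on $Y$. It
is taken up to isomorphism and reordering of the $L_i$, and has degree
$\dim Y-r$. A tuple with $Y$ reducible stands for the sum over the components.

\begin{definition}
$\Omega_*(X)_\sJ$ is the graded $\L_*$-module generated by the cycles with $Y$
admissible, subject to the following relations, in which $M_*$ denotes any list
of line bundles on $Y$.

(Dim) $(Y\to X,M_*,\pi^*L_1,\ldots,\pi^*L_r)=0$ if $\pi:Y\to Q$ is a smooth
morphism in $\Sm_k$, the $L_i$ are line bundles on $Q$, and $r>\dim Q$.

(Sect) $(Y\to X,M_*,\sO(S))=(S\to X,M_*|_S)$ if $S\subset Y$ is a smooth divisor
in good position.

(FGL) $(Y\to X,M_*,L\otimes M)=\sum a_{ij}(Y\to X,M_*,L,\ldots,L,M,\ldots,M)$,
with $i$ copies of $L$ and $j$ copies of $M$. The sum is finite by (Dim).
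\end{definition}

For $\sJ=\emptyset$ this is $\Omega_*(X)$, and for $\sJ=\sJ(D_*)$ it is the
group $\Omega_*(X)_{D_*}$ of \cite[\S1]{Levine}, where the three relations are
imposed in succession. An inclusion $\sK\subset\sJ$ gives a forgetful map
$\res:\Omega_*(X)_\sJ\to\Omega_*(X)_\sK$.

For an $X$-scheme $T$, we define $\Omega_*(T)_\sJ$ using the ideals $J\sO_T$.
If $Y$ is admissible, $1_Y\in\Omega_*(Y)_\sJ$ is the class of the identity.
Projective morphisms act by composition, and a line bundle $L$ on $T$ gives an
operator $\cn(L)$, which appends the pull-back of $L$ to a cycle. Thus
\[
(f:Y\to T,L_1,\ldots,L_r)=f_*\cn(L_1)\cdots\cn(L_r)1_Y.
\]
The operators $\cn(L)$ commute, satisfy the projection formula, and are locally
nilpotent by (Dim), so we may substitute them in power series over $\L_*$. By
(FGL), and by (Sect) for the empty divisor,
\begin{equation}\label{eqn:FGL}
\cn(L\otimes M)=F(\cn(L),\cn(M)),\qquad \cn(\sO)=0.
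\end{equation}
We omit pull-backs of line bundles and push-forwards along closed immersions
from the notation, and say instead in which group an identity holds.

The next lemma is \cite[lemma 1.16]{Levine}; we include its short proof.

\begin{lemma}\label{lem:Dim}
Let $T$ be an $X$-scheme, $T\to Q$ a morphism with $Q\in\Sm_k$, and
$L_1,\ldots,L_r$ line bundles on $Q$ with $r>\dim Q$. Then
$\cn(L_1)\cdots\cn(L_r)=0$ on $\Omega_*(T)_\sJ$.
\end{lemma}

\begin{proof}
Each $L_i$ is a difference of very ample bundles. By \eqref{eqn:FGL},
$\cn(L_i)$ is a series without constant term in the operators of these bundles,
so we may assume that the $L_i$ are very ample. It suffices to evaluate the
product on $1_Y$, for $Y\to T$ admissible. Choose general sections of
$L_1,\ldots,L_r$ in turn. They have no common zero on $Q$. By Bertini's theorem
they cut out smooth divisors $H_1,\ldots,H_r$ on $Y$, each transverse to the
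faces of the snc divisor formed by $\partial Y$ and the preceding ones. By
\eqref{eqn:Monomial}, $H_1\cap\cdots\cap H_i$ is in good position in
$H_1\cap\cdots\cap H_{i-1}$. So (Sect) identifies $\cn(L_1)\cdots\cn(L_r)1_Y$
with the class of $H_1\cap\cdots\cap H_r=\emptyset$.
\end{proof}

Consequently, only one relation has to be checked in order to define a map on
refined cobordism.

\begin{lemma}\label{lem:Extend}
Let $\sK$ be a second finite set of ideals on $X$ and let $Z\subset X$ be
closed. Suppose given, for each projective $f:Y\to X$ with $Y$ irreducible and
admissible for $\sJ$, a class $e_Y\in\Omega_*(f^{-1}Z)_\sK$, compatibly with
isomorphisms over $X$. Suppose that
\[
\cn(\sO(S))e_Y=e_S\quad\text{in }\Omega_*(f^{-1}Z)_\sK
\]
for each irreducible smooth divisor $S\subset Y$ in good position for $\sJ$.
Then $(f,L_1,\ldots,L_r)\mapsto f_*\cn(L_1)\cdots\cn(L_r)e_Y$ defines an
$\L_*$-linear map $\Omega_*(X)_\sJ\to\Omega_*(Z)_\sK$.
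\end{lemma}

\begin{proof}
The relations (Dim) and (FGL) are respected by lemma~\ref{lem:Dim} and
\eqref{eqn:FGL}. For (Sect), let $S$ have components $S_1,\ldots,S_p$, $p\ge0$.
If $a\ne b$, then $\sO(S_a)$ is trivial on $S_b$, so
$\cn(\sO(S_a))\cn(\sO(S_b))e_Y=0$. A formal sum of variables differs from the
ordinary sum only by monomials that involve two distinct variables. Hence
$\cn(\sO(S))e_Y=\sum_ae_{S_a}$.
\end{proof}

\subsection{Refined divisor classes}\label{subsec:Div}
Let $W\in\Sm_k$ be an irreducible $X$-scheme with a reduced snc divisor
$B=B_1+\cdots+B_m$, the $B_i$ irreducible. For each closed $Z\subset W$, the
ring $R=\L_*[[u_1,\ldots,u_m]]$ acts on $\Omega_*(Z)_\sJ$, with $u_i$ acting as
$\cn(\sO(B_i))$. Put $u^I=\prod_{i\in I}u_i$, and let
\[
\fa_Z=(u^I\mid B_I\subset Z)\subset R.
\]
Note that $\fa_Z\fa_{Z'}\subset\fa_{Z\cap Z'}$.

We call $Z$ \emph{adapted} to $B$ if each $J\sO_Z$, $J\in\sJ$, is the
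restriction of a $B$-monomial ideal on $W$. This property passes to closed
subsets of $Z$, and always holds if $\sJ=\emptyset$. Suppose that $Z$ is
adapted and $B_I\subset Z$. By \eqref{eqn:Monomial}, $B_I$ is admissible and
$\partial B_I$ is supported on $B^I$. So $B_I$ has a class
$[B_I]\in\Omega_*(Z)_\sJ$, each $B_{I\cup\{j\}}$ with $j\notin I$ is in good
position in $B_I$, and (Sect) gives
\begin{equation}\label{eqn:Face}
u_j[B_I]=[B_{I\cup\{j\}}]\qquad(j\notin I).
\end{equation}

\begin{lemma}\label{lem:Eval}
If $Z$ is adapted to $B$, there is a unique $R$-linear map
\[
\ev{-}=\ev{-}_Z:\fa_Z\to\Omega_*(Z)_\sJ
\]
with $\ev{u^I}=[B_I]$ whenever $B_I\subset Z$. If $Z'\subset Z$ is closed and
$g\in\fa_{Z'}$, then $\ev{g}_{Z'}$ pushes forward to $\ev{g}_Z$.
\end{lemma}

\begin{proof}
A monomial $\mu$ occurring in an element of $\fa_Z$ is divisible by some $u^I$
with $B_I\subset Z$. Put $\ev{\mu}=(\mu/u^I)[B_I]$. By \eqref{eqn:Face} this
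equals $(\mu/u^K)[B_K]$, where $K$ indexes all the variables dividing $\mu$, so
it does not depend on $I$. It vanishes by (Dim) if $\mu$ is a product of more
than $\dim W$ variables. We may therefore extend $\ev{-}$ term by term to
$\fa_Z$, and the extension is $R$-linear since $\ev{\nu\mu}=\nu\ev{\mu}$ for
every monomial $\nu$. Uniqueness and the last assertion hold because the $u^I$
generate.
\end{proof}

For a divisor $E=\sum n_iB_i$, let
\[
F_E=n_1\cdot_Fu_1+_F\cdots+_Fn_m\cdot_Fu_m\in R.
\]
Then $F_{E+E'}=F(F_E,F_{E'})$, and $F_E$ acts as $\cn(\sO(E))$ by
\eqref{eqn:FGL}. Also $F_E$ lies in the ideal generated by the $u_i$ with
$n_i>0$, hence in $\fa_{|E|}$. If $|E|$ is adapted to $B$, we put
\[
[E]=\ev{F_E}\in\Omega_{\dim W-1}(|E|)_\sJ.
\]
Writing $F_E$ as a combination of the $u^I$, one sees that this is the divisor
class of \cite[definition 3.1.5]{LM} and \cite[\S1.6]{Levine}. If $E$ is
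smooth, $[E]$ is the sum of the classes of its components: the other monomials
of $F_E$ involve two distinct variables, and the corresponding faces are empty.

\begin{lemma}\label{lem:Restrict}
Let $E$ be a divisor supported on $B$, with $|E|$ adapted to $B$.

\noindent(1) Suppose $E=\sum_{j=1}^pn_jE_j$, with $n_j\ge1$ and the $E_j$
smooth divisors. Choose series $g_j$ with
$n_1\cdot_Fx_1+_F\cdots+_Fn_p\cdot_Fx_p=\sum_jg_j(x_1,\ldots,x_p)x_j$. Then
\[
[E]=\sum_jg_j\big(\cn(\sO(E_1)),\ldots,\cn(\sO(E_p))\big)[E_j].
\]
In particular, $[E]$ does not depend on $B$.

\noindent(2) If no $B_i$ with $i\in I$ is a component of $E$, then
$\ev{u^IF_E}=[E|_{B_I}]$ in $\Omega_*(|E|\cap B_I)_\sJ$.
\end{lemma}

\begin{proof}
For (1), apply $\ev{-}$ to $F_E=\sum_jg_j(F_{E_1},\ldots,F_{E_p})F_{E_j}$. For
(2), take the $E_j$ to be the irreducible components of $E$. Then
\[
\ev{u^IF_E}=\sum_jg_j\big(\cn(\sO(E_1)),\ldots,\cn(\sO(E_p))\big)[E_j\cap B_I].
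\]
By \eqref{eqn:Monomial}, $|E|\cap B_I$ is adapted to $B^I$. So (1), applied on
each component of $B_I$ to $E|_{B_I}=\sum n_j(E_j\cap B_I)$, identifies the
right-hand side with $[E|_{B_I}]$.
\end{proof}

\section{A moving lemma}\label{sec:Moving}

Let $Y\in\Sm_k$ be an irreducible $X$-scheme, not necessarily admissible. We
construct a class $e_Y\in\Omega_*(Y)_\sJ$ that takes the place of $1_Y$.

\subsection{Models}
Put $G=\P^1\setminus\{0\}$. For an integral scheme $W$ with a dominant map to
$Y\times\P^1$, we write $p:W\to Y$ for the projection, $W_0$ and $W_\infty$ for
the pull-backs of the divisors $Y\times0$ and $Y\times\infty$, and
\[
J_W=J\sO_W+\sO_W(-W_0)\qquad(J\in\sJ).
\]

\begin{definition}
A \emph{model} of $Y$ is an irreducible $W\in\Sm_k$ with a projective morphism
$W\to Y\times\P^1$ that is an isomorphism over $Y\times G$, such that $W_0$ is
snc and each $J_W$ is invertible.
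\end{definition}

An invertible ideal containing $\sO_W(-W_0)$ is the ideal of a subdivisor of
$W_0$. Moreover, $J_W$ and $J\sO_W$ have the same restriction to $|W_0|$. Thus
\begin{equation}\label{eqn:Adapted}
\parbox{0.8\textwidth}{if the $J_W$ are invertible, then $|W_0|$ is adapted to
every reduced snc divisor containing it.}
\end{equation}
A model therefore defines a class
\[
e(W)=p_*[W_0]\in\Omega_{\dim Y}(Y)_\sJ.
\]

\begin{lemma}\label{lem:Exist}
For each snc divisor $C$ on $Y$ there is a model $W$ such that $W_0+p^*C$ is
snc.
\end{lemma}

\begin{proof}
Blow up the product of the ideals $J_{Y\times\P^1}$, $J\in\sJ$. This makes each
of them invertible and does not change $Y\times G$. Now apply (Res) to the
pull-back of $Y\times0+C\times\P^1$, with $U=Y\times G$. The ideals remain
invertible, as they do under any dominant morphism of integral schemes.
\end{proof}

\subsection{Distinguished liftings}

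\begin{proposition}\label{prop:Unique}
Any two models $W$, $W'$ of $Y$ satisfy $e(W)=e(W')$.
\end{proposition}

\begin{proof}
Let $U\subset W\times_YW'$ be the inverse image of
$\P^1\times\P^1\setminus\{(0,0)\}$. It is the union of the open subschemes
$W\times G$ and $G\times W'$, which meet in $Y\times G\times G$, so it is smooth
and irreducible. The sum of the pull-backs of $W_0,W_\infty,W'_0,W'_\infty$ is
snc on $U$: on $W\times G$ it is $(W_0+W_\infty)\times G+W\times\infty$, and
similarly on $G\times W'$. Apply (Res) to this divisor on the closure of $U$.
We get an irreducible $T\in\Sm_k$ containing $U$, with dominant projective maps
to $W$ and $W'$, on which the four pull-backs $H_0,H_\infty,H'_0,H'_\infty$
have snc sum. Let $B$ be the support of this sum.

The ideals $J_W\sO_T$ and $J_{W'}\sO_T$ are invertible, so $|H_0|$ and $|H'_0|$
are both adapted to $B$ by \eqref{eqn:Adapted}. Consider
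\[
z=\ev{F_{H_0}F_{H'_0}}\in\Omega_*(|H_0|\cap|H'_0|)_\sJ.
\]
The divisor $H'_\infty=W\times\infty\subset U$ is a copy of $W$, on which $H_0$
restricts to $W_0$. Since $\sO(H'_0)\cong\sO(H'_\infty)$,
lemmas~\ref{lem:Eval} and \ref{lem:Restrict}(2) give
\[
z=\cn(\sO(H'_0))[H_0]=\cn(\sO(H'_\infty))[H_0]
=\ev{F_{H'_\infty}F_{H_0}}=[H_0|_{H'_\infty}]
\]
in $\Omega_*(|H_0|)_\sJ$. So $z$ pushes forward to $e(W)$ on $Y$. By symmetry it
also pushes forward to $e(W')$.
\end{proof}

We write $e_Y$ for the common value of the $e(W)$ and, following \cite{LM},
call it the \emph{distinguished lifting} of the class of $Y$.

\begin{lemma}\label{lem:Sect}
For every irreducible smooth divisor $S\subset Y$, we have
$\cn(\sO(S))e_Y=e_S$ in $\Omega_*(Y)_\sJ$.
\end{lemma}

\begin{proof}
Choose a model $W$ with $W_0+p^*S$ snc, and let $B$ be the support of this
divisor. Write $p^*S=V+N$, where $V$ is the closure of $S\times G$ and
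$|N|\subset|W_0|$. As $V$ is a component of $B$ not contained in $|W_0|$, it is
smooth, $V_0=W_0|_V$ is snc, and the ideals $J_V=J_W\sO_V$ are invertible. Thus
$V$ is a model of $S$.

Let $v\in R$ be the variable belonging to $V$. Then $F_{p^*S}=F(v,F_N)=v+g$,
where $g$ is a multiple of $F_N$ and so lies in $\fa_{|W_0|}$. By
lemmas~\ref{lem:Eval} and \ref{lem:Restrict}(2),
\[
\cn(p^*\sO(S))[W_0]=\ev{vF_{W_0}}+\ev{gF_{W_0}}=[V_0]+\cn(\sO(W_0))\ev{g}
\]
in $\Omega_*(|W_0|)_\sJ$. The last term vanishes because
$\sO(W_0)\cong\sO(W_\infty)$ is trivial on $|W_0|$. Now apply $p_*$.
\end{proof}

\begin{lemma}\label{lem:Unit}
If $Y$ is admissible, then $e_Y=1_Y$.
\end{lemma}

\begin{proof}
Choose a model $W$ with $W_0+p^*\partial Y$ snc. Then
$W_0+W_\infty+p^*\partial Y$ is snc as well; let $B$ be its support. The ideals
$J\sO_W$ are $B$-monomial, so $W$ itself is adapted to $B$, and $\ev{g}=g\,1_W$
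for all $g\in\fa_W=R$. Hence
\[
[W_0]=\cn(\sO(W_0))1_W=\cn(\sO(W_\infty))1_W=[W_\infty]
\]
in $\Omega_*(W)_\sJ$, and $p$ maps $W_\infty$ isomorphically onto $Y$.
\end{proof}

\subsection{The proof of the moving lemma}

\begin{theorem}\label{thm:Moving}
For $X\in\Sch_k$ and any finite set $\sJ$ of coherent ideals on $X$, the map
$\res:\Omega_*(X)_\sJ\to\Omega_*(X)$ is an isomorphism. In particular, for any
pseudo-divisors $D_1,\ldots,D_n,D$ on $X$, the forgetful map
\[
\Omega_*(X)_{D_1,\ldots,D_n,D}\to\Omega_*(X)_{D_1,\ldots,D_n}
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By lemmas~\ref{lem:Extend} and \ref{lem:Sect}, the formula
\[
\Phi(f:Y\to X,L_1,\ldots,L_r)=f_*\cn(L_1)\cdots\cn(L_r)e_Y
\]
defines an $\L_*$-linear map $\Phi:\Omega_*(X)\to\Omega_*(X)_\sJ$.
Lemma~\ref{lem:Unit} shows that $\Phi\circ\res$ is the identity. A model for
$\sJ$ is also a model for the empty set of ideals, and $\res$ preserves divisor
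classes. So lemma~\ref{lem:Unit} for the empty set gives $\res(e_Y)=1_Y$ for
every $Y$, and $\res\circ\Phi$ is the identity too. The second assertion
follows because the forgetful map commutes with the isomorphisms of its source
and target onto $\Omega_*(X)$.
\end{proof}

\section{The intersection map}\label{sec:Intersection}

Let $D$ be a pseudo-divisor on $X$. We denote its pull-back to an $X$-scheme
$Y$ by $D_Y$. In this section divisor classes and the maps $\ev{-}$ are taken
in unrefined cobordism, so every closed subset is adapted. For $Y$ irreducible
and admissible for $D$, define $d_Y\in\Omega_{\dim Y-1}(|D_Y|)$ by the formula
of \cite[\S6.2]{LM}:
\[
d_Y=\begin{cases}
\cn(\sO(D))1_Y&\text{if }|D_Y|=Y,\\
[D_Y]&\text{otherwise.}
\end{cases}
\]
For reducible $Y$ we sum over the components.

\begin{lemma}\label{lem:Faces}
Suppose that $D_Y$ is a divisor supported on a reduced snc divisor $B$ on $Y$.
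Then each face $B_I$ is admissible for $D$, and $d_{B_I}=\ev{u^IF_{D_Y}}$ in
$\Omega_*(B_I\cap|D_Y|)$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{eqn:Monomial}. If some $B_i$ with $i\in I$ is
a component of $D_Y$, then $B_I\subset|D_Y|$ and both sides equal
$\cn(\sO(D))1_{B_I}$. Otherwise the assertion is lemma~\ref{lem:Restrict}(2).
\end{proof}

Let $S\subset Y$ be an irreducible smooth divisor in good position for $D$.
Then $\cn(\sO(S))d_Y=d_S$ in $\Omega_*(|D_Y|)$. Indeed, if $|D_Y|=Y$ this follows
from (Sect), and otherwise it is lemma~\ref{lem:Faces} for the face $S$ of
$B=|S+D_Y|$. By lemma~\ref{lem:Extend}, the classes $d_Y$ define a map
$D(-)_D:\Omega_*(X)_D\to\Omega_{*-1}(|D|)$.

\begin{definition}
The \emph{intersection map} is
\[
D(-)=D(-)_D\circ\res^{-1}:\Omega_*(X)\to\Omega_{*-1}(|D|).
\]
\end{definition}

\begin{proposition}
Let $D$, $D'$ be pseudo-divisors on $X\in\Sch_k$.
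\begin{enumerate}
\item $D(-)$ is $\L_*$-linear.
\item $D(f_*\eta)=f_*(D_{X'}(\eta))$ for $f:X'\to X$ projective and
$\eta\in\Omega_*(X')$.
\item $D_{X'}(f^*\eta)=f^*(D(\eta))$ for $f:X'\to X$ smooth and
quasi-projective and $\eta\in\Omega_*(X)$.
\item $D(-)$ commutes with $\cn(L)$ for each line bundle $L$ on $X$.
\item $D_{X'\times X}(\eta'\times\eta)=\eta'\times D(\eta)$ for $X'\in\Sch_k$,
$\eta'\in\Omega_*(X')$ and $\eta\in\Omega_*(X)$.
\item $D(D'(\eta))=D'(D(\eta))$ in $\Omega_*(|D|\cap|D'|)$ for
$\eta\in\Omega_*(X)$.
\item $D(\eta)=\cn(\sO(D))\eta$ in $\Omega_*(X)$ for $\eta\in\Omega_*(X)$. In
particular, $D(\eta)$ and $D'(\eta)$ agree in $\Omega_*(X)$ if
$\sO(D)\cong\sO(D')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By theorem~\ref{thm:Moving} we need only consider cycles admissible for $D$. On
these, (1), (2) and (4) hold by definition. They reduce (3), (5) and (7) to the
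case in which $X=Y$ is irreducible and admissible and $\eta=1_Y$, and, for (5),
$X'\in\Sm_k$ and $\eta'=1_{X'}$.

In (3), $X'$ is then admissible and we must show that $f^*d_Y=d_{X'}$. This is
clear if $|D_Y|=Y$. Otherwise it follows from lemma~\ref{lem:Restrict}(1),
because the components of $D_Y$ pull back to smooth divisors. Assertion (5)
becomes (3) for the projection $X'\times Y\to Y$. Assertion (7) holds by
definition if $|D_Y|=Y$, and otherwise because
$\ev{F_{D_Y}}_Y=\cn(\sO(D))1_Y$.

For (6), apply theorem~\ref{thm:Moving} to $\sJ=\{\sI_D,\sI_{D'}\}$. With (1),
(2) and (4), it reduces us to the case in which $X=Y$ is irreducible and
admissible for this $\sJ$, and $\eta=1_Y$. If $|D|=Y$, then by (7) intersection
with $D$ is the operator $\cn(\sO(D))$, both on $Y$ and on $|D'|$, and we
conclude by (4). The case $|D'|=Y$ is symmetric. In the remaining case $D+D'$
is an snc divisor; let $B$ be its support. We claim that
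\[
D\big(\ev{g}_{|D'|}\big)=\ev{F_Dg}_{|D|\cap|D'|}\qquad
\text{for all }g\in\fa_{|D'|}.
\]
Both sides are $R$-linear in $g$, by (1) and (4), and they agree on the
generators $u^I$ by lemma~\ref{lem:Faces}. Taking $g=F_{D'}$ gives
$D(D'(1_Y))=\ev{F_DF_{D'}}_{|D|\cap|D'|}$, which is symmetric in $D$ and $D'$.
\end{proof}

\end{document}
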